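\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\gamma}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sbs}{\subseteq}
\newcommand{\HH}{\mathcal{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\begin{document}

\title[End reductions and almost compact covering spaces]{End reductions and almost compact covering spaces of irreducible open 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an end reduction of a connected, orientable, irreducible open 3--manifold $M$. Myers gave conditions under which $V$ carries a finitely generated $\pi_1(M)$, and proved that $V$ is covered by $\R^3$ whenever $M$ is.

We describe the preimage of $V$ in every almost compact covering space of $M$. Its components are almost compact, and those which are not simply connected are isotopic to pieces cut from the covering space by disks. Conversely, a covering space with finitely generated fundamental group is almost compact if the components of the preimages of all end reductions are. For an end reduction at a knot we also compute $\pi_1(V)$, with no finiteness hypothesis.

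Finally we answer a question of Myers in the negative. There is a knot $\ga$, satisfying all the hypotheses of the Special Freedman Conjecture, for which $\pi_1(V-\ga)$ is finitely generated and $\pi_1(M-\ga)$ is not.
\end{abstract}

\maketitle

\section{Introduction}

An open 3--manifold is \emph{almost compact} if it is the interior of a compact 3--manifold. Agol \cite{Ag} and Calegari and Gabai \cite{CG} proved Marden's conjecture that complete hyperbolic 3--manifolds with finitely generated fundamental group have this property. Both proofs pass from a manifold $M$ to an open subset $V$, an \emph{end reduction} in the sense of Brin and Thickstun \cite{BT}, and so require a comparison of $V$ with $M$.

Myers \cite{My} proved three comparison theorems.
\begin{enumerate}
\item[(a)] If $\pi_1(M)$ is finitely generated and $V$ is an end reduction at an algebraically disk busting link, then $V$ is connected and $\pi_1(V)\to\pi_1(M)$ is an isomorphism \cite[Theorems 5.1 and 9.2]{My}.
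\item[(b)] If the universal covering space of $M$ is $\R^3$, then so is each component of the preimage of $V$ in it \cite[Theorem 6.1]{My}.
\item[(c)] If moreover $V$ is taken at a knot which is covered by a standard set of lines, then the lines in each of these components are standard there \cite[Theorem 8.1]{My}.
\end{enumerate}
Here a link of homotopically non-trivial curves is \emph{algebraically disk busting} if $\pi_1(M)$ has no non-trivial factorization $A_1*A_2$ with every component conjugate into one of the factors. A set of lines $L$ is \emph{standard} if $(\R^3,L)$ is homeomorphic to $(\R^2\times\R,E\times\R)$ for an infinite closed discrete set $E$.

These theorems were aimed at the Special Freedman Conjecture, which predicted that $\pi_1(M-\ga)$ is finitely generated for every knot $\ga$ satisfying (1)--(3) below. They leave one step in the reduction of that conjecture from $M$ to $V$, which is Question 1.3 of \cite{My}.

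\begin{quest}[Myers]\label{q}
Let $V$ be an end reduction of $M$ at a knot $\ga$. Suppose that
\begin{enumerate}
\item $\pi_1(M)$ is finitely generated and is a non-trivial free product,
\item the universal covering space of $M$ is $\R^3$, and the preimage of $\ga$ is a standard set of lines, and
\item $\ga$ is algebraically disk busting and is zero in $H_1(M;\mathbb{Z}_2)$.
\end{enumerate}
If $\pi_1(V-\ga)$ is finitely generated, must $\pi_1(M-\ga)$ be finitely generated?
\end{quest}

Freedman and Gabai \cite{FG} disproved the conjecture. As noted in \cite{My}, their example is its own end reduction, so it does not decide the question.

This paper strengthens (a) and (b) and settles the question. Let $p\colon\wh M\to M$ be any covering map with $\pi_1(\wh M)$ finitely generated; $\pi_1(M)$ itself is arbitrary. Theorem \ref{free} shows that the components of $p^{-1}(V)$ give free factors of $\pi_1(\wh M)$, which contains (a). Our main result, Theorem \ref{tame}, determines them up to isotopy when $\wh M$ is almost compact. They are all almost compact, and apart from copies of $\R^3$ they are the interiors of pieces cut from the compactification of $\wh M$ by disks. A component which carries $\pi_1(\wh M)$ is isotopic to all of $\wh M$. Statement (b) is the case $\wh M=\R^3$. Theorem \ref{converse} is a converse. For a knot $\ga$, Theorem \ref{formula} computes $\pi_1(V)$ from the group of $M-\ga$ and its peripheral subgroup. This replaces the sufficient condition in (a) by one which is necessary and sufficient and does not require finite generation. Theorem \ref{example} shows that the answer to Question \ref{q} is no, even when $V$ is an open handlebody of genus two.

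For $\wh M=M$, Theorem \ref{free} is close to the study of end reductions in \cite[Section 5]{CG}, and we claim no novelty for that case. Agol \cite{Ag} proved by geometric methods that the end reduction at a disk busting geodesic link, in a pinched negatively curved manifold with finitely generated fundamental group, is almost compact. Our arguments are topological. The idea of cutting a covering space along lifted disks, and the criterion we use to recognize standard lines, come from \cite{My}. Unions of handlebodies which become unknotted in the universal covering space appear in Scott and Tucker \cite{ST} and in \cite{FG}.

Section 2 reviews end reductions and isolates the property on which our proofs rest. Sections 3 and 4 concern fundamental groups, and Section 5 concerns almost compact covering spaces. Section 6 contains two lemmas on tangles. Section 7 constructs the example and uses these lemmas to identify its universal covering space. Section 8 computes its groups.

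\section{End reductions}

We work in the PL category, with the terminology of \cite{He}. Covering spaces are connected. An isotopy of an open subset is an isotopy through embeddings and need not be ambient. A group is \emph{indecomposable} if it is not a free product of two non-trivial groups. Besides Grushko's theorem we use the following results.
\begin{enumerate}
\item[(A)] A connected 3--manifold with finitely generated fundamental group has a \emph{compact core}, a compact connected submanifold whose inclusion induces an isomorphism on $\pi_1$ \cite{Sc}.
\item[(B)] A connected, orientable, irreducible open 3--manifold is almost compact if and only if each component of the complement of each compact polyhedron has finitely generated fundamental group \cite{Tu}.
\item[(C)] Covering spaces of orientable irreducible 3--manifolds are irreducible \cite{MSY}.
\item[(D)] Let $X$ be a compact, connected, orientable, irreducible 3--manifold. If $\bd X$ is incompressible, then $\pi_1(X)$ is indecomposable. If a component $S$ of $\bd X$ is not a sphere and $\pi_1(S)\to\pi_1(X)$ is an isomorphism, then $X=S\times[0,1]$ \cite[Theorems 7.1 and 10.2]{He}.
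\item[(E)] A group acting without inversions on a tree, with trivial edge stabilizers, is the free product of a free group and suitable vertex stabilizers, one from each orbit. In particular a free factor of a group meets any subgroup in a free factor of that subgroup \cite{Se}.
\end{enumerate}

Through Section 5, $M$ is a connected, orientable, irreducible open 3--manifold other than $\R^3$. A compact 3--manifold $J\sbs M$ is \emph{regular} if $M-J$ is irreducible and has no component with compact closure. For connected $J$, an \emph{end reduction} at $J$ is an open set $V$ with three properties.
\begin{enumerate}
\item $V=\bigcup V_n$, where $V_0=J$, the $V_n$ are connected and regular, $V_n\sbs\inte V_{n+1}$, and $\bd V_n$ is incompressible in $M-\inte J$ for $n>0$.
\item An ambient isotopy rel $J$ moves $V$ so as to contain any given connected regular $N$ with $J\sbs\inte N$ and $\bd N$ incompressible in $M-J$.
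\item $M-V$ has no compact component.
\end{enumerate}
We also allow $J$, and with it $V$, to be disconnected, as in \cite[Section 9]{My}. A knot is \emph{regular} if it lies in no 3--ball. An end reduction at a knot or link is one at its regular neighborhood.

The next statement combines \cite[Theorems 2.1 and 2.3]{BT} with a lemma of Brown and Feustel \cite{BF}; see \cite[Sections 2 and 9]{My}.

\begin{thm}[Brin--Thickstun]\label{BT}
An end reduction at $J$ exists, and each one is isotopic rel $J$ to an end reduction $V$ of the following form. There is an exhaustion $\{C_n\}$ of $M$, and there are submanifolds $C_n^*$, obtained from $C_n$ by removing finitely many disjoint 1--handles, with $J\sbs\inte C_1^*$ and $C_n^*\sbs\inte C_{n+1}^*$. The set $V$ is the union of the components of $\bigcup C_n^*$ which meet $J$.
\end{thm}

Isotopies of $V$ lift to covering spaces, and our conclusions are invariant under isotopy rel $J$. We therefore always take $V$ to have this form.

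A \emph{slab} in a 3--manifold $O$ without boundary is a closed subset of the form $\R^2\times[-1,1]$, with frontier $\R^2\times\{\pm1\}$. Let $W$ be an open subset of a connected open 3--manifold $Y$. We say that $W$ has the \emph{cutting property} in $Y$ if, for all compact $A\sbs W$ and $K\sbs Y$, there are an open set $O\supseteq A\cup K$ and a locally finite disjoint union $\HH$ of slabs in $O$ such that $\HH$ misses $A$ and each component of $O-\HH$ meeting $A$ lies in $W$. By enlarging $K$ and passing to a component one can make $O$ connected.

\begin{lem}\label{inherit}
$V$ has the cutting property in $M$. If $W$ has the cutting property in $Y$, then so does
\begin{enumerate}
\item any union of components of $W$, in $Y$,
\item $p^{-1}(W)$ in $\wh Y$, for any covering map $p\colon\wh Y\to Y$, and
\item $W\cap Y'$ in $Y'$, for any compact $K_0\sbs W$ and any component $Y'$ of $Y-K_0$.
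\end{enumerate}
\end{lem}

\begin{proof}
For $V$ choose $n$ with $K\sbs\inte C_n$ and $A\sbs\inte C_n^*$. Let $O=\inte C_n$, and let $\HH$ be its intersection with the removed 1--handles.

Part (1) is immediate. For (2), apply the property to the projections of the given compact sets and take preimages. Slabs are simply connected, so they lift to slabs. For (3), apply the property to $A\cup K_0$ and $K$, and intersect with $Y'$. Each slab misses $K_0$, so it is either contained in $Y'$ or disjoint from it.
\end{proof}

\begin{lem}\label{compact}
Suppose $W$ has the cutting property in $Y$. A compact connected 3--manifold $R\sbs Y$ with $\bd R\sbs W$ lies in $W$. Hence $W$ is irreducible if $Y$ is.
\end{lem}

\begin{proof}
Take $A=\bd R$ and $K=R$. A slab meeting $R$ would lie in $R$, since it misses $\bd R$. Being closed in $O$ it would then be compact, which it is not. So $R$ lies in a component of $O-\HH$ meeting $A$.
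\end{proof}

\section{Free factors}

\begin{thm}\label{free}
Let $V$ be an end reduction of $M$, and let $p\colon\wh M\to M$ be a covering map with $\pi_1(\wh M)$ finitely generated. Then the components of $p^{-1}(V)$ are $\pi_1$--injective, and only finitely many of them, $W_1,\dots,W_k$, are not simply connected. For suitable base paths and some subgroup $Q$,
\[\pi_1(\wh M)=\pi_1(W_1)*\cdots*\pi_1(W_k)*Q.\]
\end{thm}

To recover (a), take $\wh M=M$. Each component of $V$ contains a component of the link, so the disk busting hypothesis forces $k=1$ and $Q=1$. The theorem follows from Lemma \ref{inherit} and the next lemma.

\begin{lem}\label{factor}
Suppose $W$ has the cutting property in $Y$.
\begin{enumerate}
\item Each component of $W$ is $\pi_1$--injective in $Y$.
\item If $\pi_1(Y)$ is finitely generated, then the conclusion of Theorem \ref{free} holds for the components of $W$ in $Y$. In particular their groups are finitely generated.
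\item For each component $W_1$ of $W$ and each finitely generated $G_0\leq\pi_1(Y)$, the group $G_0\cap\pi_1(W_1)$ is a free factor of $G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
For connected $O$, van Kampen's theorem expresses $\pi_1(O)$ as the fundamental group of a graph of groups. The edge groups are trivial, and the vertex groups are those of the components of $O-\HH$. Taking $A$ to be a loop and $K$ the image of a null-homotopy, we obtain (1).

For (2), let $N$ be a compact core of $Y$, and put $G=\pi_1(Y,y)$ with $y\in N$. Let $W_1,\dots,W_k$ be any distinct components of $W$. Choose paths $q_i$ from $y$ to points $w_i\in W_i$, and use them to identify $\pi_1(W_i)$ with a subgroup $G_i\leq G$. Let $\Phi_i\sbs G_i$ be finite sets. Represent their elements by loops $q_i\lambda q_i^{-1}$ with $\lambda$ in $W_i$. Let $A$ consist of the $w_i$ and the loops $\lambda$. Let $K$ contain $N$, the $q_i$, and based homotopies carrying the loops $q_i\lambda q_i^{-1}$ into $N$.

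Choose a connected $O$ and $\HH$ for $A$ and $K$. The component $O_i$ of $O-\HH$ containing $w_i$ lies in $W_i$, so the $O_i$ are distinct. The composition
\[s\colon G\cong\pi_1(N)\to\pi_1(O)\]
is a section of $\pi_1(O)\to G$. Put $G_i'=s^{-1}\bigl(q_i\pi_1(O_i)q_i^{-1}\bigr)$. The homotopies in $K$ show that $\Phi_i\sbs G_i'$. Since $s$ is a section and $O_i\sbs W_i$, we have $G_i'\leq G_i$.

Through $s$, the group $G$ acts on the Bass--Serre tree of $\pi_1(O)$ with trivial edge stabilizers. The $G_i'$ are the stabilizers of vertices in distinct orbits. By (E),
\begin{equation}\label{split}
G\text{ is the free product of conjugates of }G_1',\dots,G_k'\text{ and one further group.}
\end{equation}

With $k=1$ this shows that every finite subset of $G_1$ lies in a free factor of $G$ contained in $G_1$. By Grushko's theorem there is such a factor $G'$ of maximal finite rank. Given $g\in G_1$, take another such factor $G''$ containing $G'$ and $g$. By (E), $G'$ is a free factor of $G''$, so $G'=G''$ by maximality. Thus $G_1=G'$ is finitely generated.

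For general $k$ we may now let $\Phi_i$ generate $G_i$, so that $G_i'=G_i$. By \eqref{split}, the number of non-trivial $G_i$ is at most the rank of $G$. This proves (2).

For (3), apply (2) to the preimage of $W$ in the covering space of $Y$ corresponding to $G_0$. Its component through the base point has fundamental group $G_0\cap\pi_1(W_1)$.
\end{proof}

\section{$\pi_1$--surjectivity: the general case}

\begin{thm}\label{formula}
Let $V$ be an end reduction of $M$ at a regular knot $\ga$, and let $P\leq\pi_1(M-\ga)$ be the peripheral subgroup. Then $\pi_1(V-\ga)$ injects into $\pi_1(M-\ga)$. Its image is the union $G_\ga$ of all finitely generated indecomposable subgroups which contain $P$.

Hence $\pi_1(V)$ is the image of $G_\ga$ in $\pi_1(M)$, and $V$ is $\pi_1$--surjective if and only if $G_\ga$ maps onto $\pi_1(M)$.
\end{thm}

\begin{proof}
Let $J$ be the regular neighborhood of $\ga$, and put the base point on $\bd J$. Since $M-\inte J$ is irreducible and is not a solid torus, $\bd J$ is incompressible in it. So $P\neq1$.

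By Lemma \ref{inherit}(3), $V-\ga$ has the cutting property in $M-\ga$. Hence it is $\pi_1$--injective. If $G_0\geq P$ is finitely generated and indecomposable, then $G_0\cap\pi_1(V-\ga)$ is a non-trivial free factor of $G_0$, by Lemma \ref{factor}(3). Therefore $G_0\leq\pi_1(V-\ga)$.

Conversely, write $V=\bigcup V_n$ as in the definition. For $n>0$ the manifold $V_n-\inte J$ is irreducible, because $V_n$ and $J$ are regular. Its boundary is incompressible in $M-\inte J$. So its fundamental group injects into $\pi_1(M-\ga)$, and is indecomposable by (D). These groups contain $P$, and their union is $\pi_1(V-\ga)$.

The last assertion holds because $\pi_1(V-\ga)\to\pi_1(V)$ is onto and $\pi_1(V)\to\pi_1(M)$ is injective.
\end{proof}

\section{The components of $p^{-1}(V)$ are almost compact}

\begin{thm}\label{tame}
Let $V$ be an end reduction of $M$, and let $p\colon\wh M\to M$ be a covering map. Suppose $\wh M$ is the interior of a compact 3--manifold $X$.
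\begin{enumerate}
\item Every component of $p^{-1}(V)$ is almost compact. The simply connected ones are homeomorphic to $\R^3$.
\item Let $W_1,\dots,W_k$ be the other components. One can split $X$ along finitely many disjoint properly embedded disks so that, for distinct pieces $X_1,\dots,X_k$, the inclusion of $W_1\cup\cdots\cup W_k$ is isotopic to a homeomorphism onto $\inte X_1\cup\cdots\cup\inte X_k$.
\item If a component is $\pi_1$--surjective in $\wh M$, then its inclusion is isotopic to a homeomorphism onto $\wh M$.
\end{enumerate}
\end{thm}

\begin{thm}\label{converse}
Let $p\colon\wh M\to M$ be a covering map with $\pi_1(\wh M)$ finitely generated. Then $\wh M$ is almost compact if and only if, for every end reduction $V$ of $M$, every component of $p^{-1}(V)$ is almost compact.
\end{thm}

Both proofs use the following lemma.

\begin{lem}\label{disks}
Suppose $W$ has the cutting property in an orientable irreducible $Y$. Let $W_0\sbs W$ be a compact 3--manifold, with no simply connected component, such that $W-\inte W_0=\bd W_0\times[0,\infty)$. Let $X$ be a compact, connected, irreducible 3--manifold whose interior is an open subset of $Y$ containing $W_0$. Assume that each component of $\inte X-W_0$ is $\pi_1$--injective in $Y-W_0$.

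Then $X$ can be split along disks missing $W_0$ so that the pieces meeting $W_0$ form $W_0\cup(\bd W_0\times[0,1])$. If $W_0$ is connected and $\pi_1$--surjective in $X$, then $X-\inte W_0=\bd W_0\times[0,1]$.
\end{lem}

\begin{proof}
By Lemma \ref{compact}, $W$ is irreducible, so no component of $\bd W_0$ is a sphere. By Lemma \ref{factor}(1), no component of $W_0$ lies in a ball. Hence $R=X-\inte W_0$ is irreducible. Each component of $R$ meets $\bd X$, since otherwise Lemma \ref{compact} would make it a compact component of $W-\inte W_0$.

Let $S$ be a component of $\bd W_0$, and let $Z$ be the component of $Y-\inte W_0$ containing $S$. Apply Lemmas \ref{inherit}(3) and \ref{factor} to the component $S\times(0,\infty)$ of $W-W_0$. They show that $\pi_1(S)$ injects into $\pi_1(Z)$ and is a free factor of every finitely generated subgroup which contains it. In particular $\bd W_0$ is incompressible in $R$.

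Split $R$ along disjoint disks into pieces which are balls or have incompressible boundary. The boundaries of these disks lie on $\bd X$. Let $R_S$ be the piece containing $S$. Then
\[\pi_1(S)\leq\pi_1(R_S)\leq\pi_1(Z),\]
where the second inclusion uses the hypothesis on $\inte X-W_0$. So $\pi_1(S)$ is a non-trivial free factor of the indecomposable group $\pi_1(R_S)$. The two groups are therefore equal, and $R_S=S\times[0,1]$ by (D). The other boundary component of $R_S$ is not in $\bd W_0$, for then $R_S$ would be a component of $R$ missing $\bd X$. This proves the first assertion.

Suppose $W_0$ is connected and $\pi_1$--surjective in $X$. By van Kampen's theorem the graph dual to the disks is a tree, and the other pieces of $X$ are simply connected. Being irreducible, they are balls. So $X$ arises from $W_0\cup(\bd W_0\times[0,1])$ by successively attaching balls along disks, and the second assertion follows.
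\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}]
By (C), $\wh M$ is irreducible. A component $W$ of $p^{-1}(V)$ has the cutting property, and so is irreducible too. Let $K$ be a compact polyhedron in $W$. Each component of $\wh M-K$ has finitely generated fundamental group. By Lemmas \ref{inherit}(3) and \ref{factor}(2), so does each component of $W-K$. Thus $W$ is almost compact by (B). If $W$ is simply connected, its compactification is irreducible and is bounded by spheres, so it is a ball. This proves (1).

By Theorem \ref{free} the remaining components are finite in number. Apply Lemma \ref{disks} to their union, with $Y=\wh M$. Shrinking this union onto $\inte W_0$ and then expanding across the collars $\bd W_0\times[0,1]$ gives the isotopy in (2). The last assertion of the lemma gives (3) when $\pi_1(\wh M)\neq1$. When $\pi_1(\wh M)=1$ both manifolds are $\R^3$; shrink the component onto the interior of a ball, and expand that ball to fill $\wh M$.
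\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
One direction is Theorem \ref{tame}. For the other, note that some compact subset of $M$ lies in no ball, since $M$ is not $\R^3$ \cite{Br}. So every compact subset of $M$ lies in the interior of a connected regular 3--manifold. Consequently every compact connected subset of $\wh M$ lies in a component of the preimage of some end reduction.

Let $K$ be a compact polyhedron in $\wh M$. Choose such a component $W$ containing $K$ and a compact core of $\wh M$. Since $W$ is almost compact, there is a compact $W_0$ with $K\sbs\inte W_0$ and $W-\inte W_0=\bd W_0\times[0,\infty)$. The map $\pi_1(W_0)\to\pi_1(\wh M)$ is an isomorphism. Hence each component $Z$ of $\wh M-\inte W_0$ has connected boundary $S$.

We claim that $\pi_1(S)\to\pi_1(Z)$ is onto. If $W_0$ is simply connected, then it is a ball, and $Z$ is simply connected by van Kampen's theorem. Otherwise let $\omega$ be a loop in $Z$ based on $S$. Choose a component $W'$ of the preimage of another end reduction with $W_0\cup\omega\sbs W'$. By hypothesis $W'=\inte X$ with $X$ compact, and $X$ is irreducible by Lemma \ref{compact}. By Lemmas \ref{inherit} and \ref{factor}(1), $W'$ is $\pi_1$--injective in $\wh M$, and the components of $W'-W_0$ are $\pi_1$--injective in $\wh M-W_0$. In particular $W_0$ is $\pi_1$--surjective in $X$. Lemma \ref{disks} now shows that $X-\inte W_0$ is a product. So $\omega$ is homotopic in $Z$ into $S$, as claimed.

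It follows that the fundamental group of each component of $\wh M-K$ is a quotient of that of a component of $W_0-K$. It is thus finitely generated, and (B) completes the proof.
\end{proof}

\begin{cor}
Suppose $M$ has a complete hyperbolic metric and $V$ is a connected end reduction of $M$. Then each covering space of $V$ with finitely generated fundamental group is homeomorphic to the covering space of $M$ determined by the same subgroup. In particular, if $\pi_1(V)$ is finitely generated, then $V$ is almost compact and hyperbolic, whether or not $\pi_1(M)$ is finitely generated.
\end{cor}

\begin{proof}
That covering space of $M$ is almost compact by \cite{Ag,CG}. The given covering space of $V$ is a $\pi_1$--surjective component of the preimage of $V$ in it. Apply Theorem \ref{tame}(3).
\end{proof}

\section{Enlargements of tangles}

A \emph{tangle} $(B,\tau)$ is a 3--ball with finitely many disjoint properly embedded arcs. It is \emph{trivial} if it is a product $(\text{disk},\text{finite set})\times[0,1]$. Following \cite[Section 7]{My}, we call $(B,\tau)$ \emph{standardly embedded} in $(B',\tau')$ if $B\sbs\inte B'$, $\tau=\tau'\cap B$, and some disjoint properly embedded disks missing $B\cup\tau'$ split $B'-\inte B$ into the following pieces: one copy of $S^2\times[0,1]$, which $\tau'$ meets in fibers, and balls, which $\tau'$ meets in trivial tangles.

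We quote three facts \cite[Lemmas 7.3 and 8.2]{My}. Standard embedding is transitive. If $(B,\tau)$ is trivial and standardly embedded in $(B',\tau')$, then $(B',\tau')$ is trivial. Finally, a proper 1--manifold in $\R^3$ is a standard set of lines if $\R^3$ has an exhaustion by balls meeting it in tangles such that the first is trivial, each is standardly embedded in the next, and the number of arcs increases.

We need to let the boundaries of the balls overlap. Suppose $B\sbs B'$ and $\tau=\tau'\cap B$. Let $B^-$ be $B$ minus an open collar of $\bd B$ which $\tau$ meets in fibers. Write $B\prec B'$ if $B^-$, with its arcs, is standardly embedded in $B'$. By uniqueness of collars for pairs, the choice of collar does not matter. There are two basic ways to enlarge $B$.

In a \emph{product move}, $B'=B\cup(\Sigma\times[0,1])$ for a compact surface $\Sigma$. The product meets $B$ in $(\Sigma\times\{0\})\cup(\bd_0\Sigma\times[0,1])$, where $\bd_0\Sigma$ is a possibly empty union of components of $\bd\Sigma$. It meets $\tau'$ in fibers over points of $\inte\Sigma$.

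In a \emph{tangle move}, $B'$ is obtained by attaching a trivial tangle to $B$ along a disk which misses $\tau'$.

\begin{lem}\label{moves}
The relation $\prec$ is transitive. If $B'$ is obtained from $B$ by finitely many moves, then $B\prec B'$.
\end{lem}

\begin{proof}
Suppose $B\prec B'\prec B''$. With a thin enough collar there is a homeomorphism of pairs $B'\to(B')^-$ fixing $B^-$. So $B^-$ is standardly embedded in $(B')^-$, and hence in $B''$.

A product move adds an external collar over a subsurface of $\bd B$, so $B'-\inte B^-$ is a copy of $S^2\times[0,1]$ meeting $\tau'$ in fibers. For a tangle move, split $B'-\inte B^-$ along the attaching disk.
\end{proof}

\begin{lem}\label{exhaust}
Let $L$ be a proper 1--manifold in an open 3--manifold $Y$. Suppose $B_1\prec B_2\prec\cdots$ are balls meeting $L$ in tangles, the first of them trivial. Suppose also that every compact set lies in some $B_n$, and that the number of arcs tends to infinity. Then $Y$ is homeomorphic to $\R^3$, and $L$ is a standard set of lines.
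\end{lem}

\begin{proof}
All the tangles are trivial. Pass to a subsequence along which $B_n\sbs\inte B_{n+1}$ and the number of arcs increases. Then $Y$ is $\R^3$ by \cite{Br}. Choose the collars so thin that $B_n\sbs\inte B_{n+1}^-$. As in the last proof, $B_n^-$ is standardly embedded in $B_{n+1}^-$, and the quoted criterion applies.
\end{proof}

\section{$p^{-1}(\ga)$ is standard in $\wt M$}

Our example is a union of genus three handlebodies. Each consists of a genus two handlebody containing $\ga$ and a solid torus. The solid torus sits in the next stage as a lasso, which passes once through the next solid torus and then encircles a handle containing two strands of $\ga$. The stems of the lassos grow rapidly, so that in the universal covering space the lassos can be filled in with disjoint disks.

\subsection*{The handlebody $C$}
Form a torus by identifying opposite sides of the square $[-10,10]^2$, with coordinates $(x,y)$. For $0<s<10$ let
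\[F(s)=\{\min(|x|,|y|)\leq s\},\qquad H(s)=F(s)\times[-s,s].\]
The third coordinate is $z$. Thus $F(s)$ is a once-punctured torus and $H(s)$ is a genus two handlebody. Put
\[H=H(7),\qquad H'=H(3),\qquad \ga=\bd F(2)\times\{0\},\]
and let $J\sbs\inte H'$ be a thin regular neighborhood of $\ga$. The group $\Gamma=\pi_1(H)$ is free on the classes $a$ and $b$ of the $x$--axis and the $y$--axis. Next let
\begin{gather*}
U=[-8,8]\times[-1,1]\times[7,13],\qquad \Pi=[-1,1]^2\times[9,11],\\
\theta=\{\pm\tfrac12\}\times[-1,1]\times\{10\},
\end{gather*}
and let $T$ be the closure of $U-\Pi$. Then $T$ is a solid torus meeting $H$ in a disk $\delta$. The ball $U$ is $T$ together with the 2--handle $\Pi$, and $\theta$ consists of two parallel co-cores. Set $C=H\cup T$.

\subsection*{The lasso}
Let
\[\beta=\{\tfrac{11}2\leq x\leq\tfrac{13}2,\ \max(|y|,|z|)\leq6\},\]
and let $\rho$ be the part of this box on which $\max(|y|,|z|)\geq5$. The ring $\rho$ is a solid torus missing $H(4)$. The box $\beta$ is $\rho$ together with a 2--handle, which $\ga$ meets in two parallel co-cores.

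Fix an integer $m>0$. Let $\alpha\colon[3,4]\to F(1)$ be a path which starts at $(0,0)$, runs $m$ times around the $y$--axis in the positive direction, and then follows the $x$--axis in the positive direction, across the side $x=10$, to $(-6,0)$. Put $d=[-\frac12,\frac12]^2$. The \emph{lower tube} is
\[\bigcup_{3\leq z\leq4}(\alpha(z)+d)\times\{z\}.\]
It is embedded, lies in $H(4)$, and meets $H'$ in $\delta'=d\times\{3\}$. The \emph{upper tube} is the square tube of width one, with horizontal ends, about the polygonal arc with vertices
\[(-6,0,4),\quad(-6,0,12),\quad(6,0,12),\quad(6,0,6).\]
It continues the lower tube, passes through $T$ above $\Pi$, and ends on top of $\rho$. The \emph{lasso} $T'$ is the union of the two tubes and $\rho$. It is a solid torus in $\inte C$ with $T'\cap H'=\delta'$.

Choose a homeomorphism $f_m\colon C\to H'\cup T'$ as follows. It carries $H$ onto $H'$ and $\delta$ onto $\delta'$, and it maps each of the disks $x=\pm10$ and $y=\pm10$ into itself. Its restriction to $H$ is isotopic in $H$, rel $J$, to the identity. Its restriction $T\to T'$ extends to a homeomorphism from $(U,\theta)$ to the pair obtained by abstractly attaching to $T'$ the 2--handle of $\beta$, with its two arcs. This last condition can be met because each pair is a solid torus with a 2--handle attached along a longitude, away from $\delta$ or $\delta'$, together with two parallel co-cores.

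\subsection*{The manifold $M$}
For $n\geq1$ put $r_n=4^n$ and $m_n=2r_n$. Let $M$ be the direct limit of copies $C_n$ of $C$ under the embeddings $f_{m_n}\colon C_n\to\inte C_{n+1}$. It is a connected, orientable open 3--manifold containing $\ga$.

We have $\pi_1(C)=\Gamma*\langle t\rangle$, where $t$ generates $\pi_1(T)$. Each $f_m$ induces the identity on $\Gamma$. It kills $t$, since the core of $\rho$ bounds a disk in $\beta$. Hence $\pi_1(M)=\Gamma$. Let $p\colon\wt M\to M$ be the universal covering map.

\begin{thm}\label{lines}
$\wt M$ is homeomorphic to $\R^3$, and $L=p^{-1}(\ga)$ is a standard set of lines in it.
\end{thm}

Each $p^{-1}(C_n)$ is a copy of the covering space $\wt C$ defined by the retraction $\Gamma*\langle t\rangle\to\Gamma$ which kills $t$. It consists of the universal covering space of $H$ with copies $T_g$ of $T$ attached, for $g\in\Gamma$.

Cutting $H$ along the disks $x=\pm10$ and $y=\pm10$ gives a ball. The universal covering space of $H$ is tiled by copies $X_g$ of this ball, and $T_g$ is attached to $X_g$. The face $x=10$ of $X_g$ adjoins $X_{ga}$, and the face $y=10$ adjoins $X_{gb}$. We use the coordinates $(x,y,z)$ on each tile. The set $L$ meets a tile in four planar arcs, one in each quadrant. Write $X_g'$ for the part of $X_g$ over $H'$.

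The lift $\wt f_m$ which fixes $L$ carries $X_g$ onto $X_g'$ and $T_g$ onto a lifted lasso. The lower tube of this lasso runs through $X_g,X_{gb},\dots,X_{gb^m}$ and ends in $X_h$, where $h=gb^ma$. Its upper tube and ring lie in $X_h\cup T_h$.

Let $S(r)$ be the set of elements of $\Gamma$ of length at most $r$. Define
\[C(r)=\bigcup_{g\in S(r)}(X_g\cup T_g),\qquad B(r)=\bigcup_{g\in S(r)}(X_g\cup U_g).\]
Here $C(r)\sbs\wt C$, while $B(r)$ is the abstract ball obtained by filling in each $T_g$ to a copy $U_g$ of $U$. Give $B(r)$ the tangle $\tau(r)$ consisting of $L\cap C(r)$ and the copies $\theta_g$ of $\theta$. Note that
\begin{equation}\label{spread}
\wt f_m(C(r))\sbs C(r+m+1)\quad\text{for all }r\text{ and }m.
\end{equation}

Attaching a tile $X_g$ or $X_g'$ to a ball along one face amounts to two moves. The half of the tile next to that face is a product containing the two arcs which start on the face. The other half is a trivial tangle attached along a disk missing $L$. Attaching a $U_g$ is a tangle move. In particular $B(r)$ is obtained from one tile by moves, so its tangle is trivial.

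\begin{lem}\label{key}
Let $r\geq1$, $m=2r$ and $r'\geq3r+1$. The restriction of $\wt f_m$ to $C(r)$ extends to an embedding $e\colon B(r)\to C(r')$ with $e^{-1}(L)=\tau(r)$. Moreover $e(B(r))\prec B(r')$.
\end{lem}

\begin{proof}
Put $S=S(r)$, and let
\[S^+=\{gb^j: g\in S,\ 0\leq j\leq m\},\qquad R=\{gb^ma:g\in S\}.\]
These sets are disjoint. Indeed, $gb^ma=g'b^j$ would give $g^{-1}g'=b^mab^{-j}$, where the left side has length at most $2r$ and the right side has length greater than $m$. The set $S^+$ spans a subtree of the Cayley tree, and each element of $R$ is adjacent to it. So $S^+\cup R$ spans a subtree in which every element of $R$ is a leaf. This subtree lies in $S(r')$.

Let $h=gb^ma\in R$. The only part of $\wt f_m(C(r))$ in the tile $X_h$ belongs to the lasso of $g$, and its lower tube enters only the region $x\leq-\frac{11}2$ of that tile. We may therefore fill in the ring of this lasso with the box $\beta_h\sbs X_h$. Doing so for all $g\in S$ defines $e$. The ball $e(B(r))$ is the union of the $X_g'$ for $g\in S$, their tubes, and the boxes $\beta_h$ for $h\in R$. The tubes miss $L$, so $e^{-1}(L)=\tau(r)$.

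We enlarge this ball to $B(r')$ by moves. Lemma \ref{moves} will then finish the proof.

\emph{Step 1.} Attach the tiles $X_g'$ for $g\in S^+-S$, one at a time, each along one face. The tubes lie above these tiles and do not touch them. Then attach the part $x\leq-5$ of each $X_h'$, $h\in R$, by a product move. Apart from the tubes and boxes, the ball is now $\Omega'\times[-3,3]$ for a disk $\Omega'$ in the universal covering space of $F(3)$.

\emph{Step 2.} For each $z\in[3,4]$ the lower tubes meet $\Omega'\times\{z\}$ in disjoint squares in its interior, and these vary continuously with $z$. By isotopy extension, a level preserving homeomorphism of $\Omega'\times[3,4]$ makes the tubes vertical. So adding the rest of $\Omega'\times[3,4]$ is a product move, in which $\bd_0\Sigma$ is the boundary of the squares. The ball now consists of $\Omega'\times[-3,4]$, the upper tubes, and the boxes.

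\emph{Step 3.} Work in the universal covering space of $F(7)$, and let $\Lambda$ be the preimage of $\bd F(2)$. Let $\Omega$ be the union of the planar tiles indexed by $S^+$ and the parts $x\leq-1$ of those indexed by $R$. For $h\in R$ let $\Omega_h$ be the part $x\geq1$ of the planar tile indexed by $h$. These are disjoint disks, because the elements of $R$ are leaves.

The disk $\Omega$ is obtained from $\Omega'$ by adding a collar along part of its boundary. The disk $\Omega_h$ is obtained by adding a collar to the rectangle under $\beta_h$. Every arc of $\Lambda$ in these collars runs from the inner boundary to the outer one. There are two such arcs for each leaf in the first collar, and four in the second. Since the collars are planar, the arcs may be taken to be fibers. Thus product moves enlarge $\Omega'\times[-3,4]$ to $\Omega\times[-3,4]$, and $\beta_h$ to $\Omega_h\times[-6,6]$.

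Below $z=7$ the upper tubes are vertical. So further product moves, disjoint from $L$, enlarge these sets to $\Omega\times[-7,7]$ and $\Omega_h\times[-7,7]$.

\emph{Step 4.} For $h\in R$ let $A_h=U_h-\{|x|<1,\ z<11\}$. This is an arch, a 1--handle with one foot on $\Omega\times\{7\}$ and the other on $\Omega_h\times\{7\}$. The part of the upper tube above $z=7$ is a regular neighborhood of its core. Thicken the tube to $A_h$. This is a product move with $\Sigma$ an annulus and $\bd_0\Sigma=\bd\Sigma$.

\emph{Step 5.} What remains of $X_h\cup U_h$ is the ball
\[(X_h\cup U_h)\cap\{|x|\leq1,\ z\leq11\}.\]
It misses $L$, since $|x|\geq2$ on $\ga$, and it contains $\theta_h$ as a trivial tangle. It meets the ball built so far in its two walls $x=\pm1$ and its ceiling $[-1,1]^2\times\{11\}$. These form a disk missing $\tau(r')$, so adding it is a tangle move.

\emph{Step 6.} We now have the tiles $X_g$ for $g\in S^+\cup R$ and the balls $U_h$ for $h\in R$. Attach the remaining tiles of $B(r')$ one at a time, and then the remaining $U_g$.
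\end{proof}

\begin{proof}[Proof of Theorem \ref{lines}]
Since $r_{n+1}\geq3r_n+1$, Lemma \ref{key} gives embeddings
\[e_n\colon B(r_n)\to C(r_{n+1})\sbs p^{-1}(C_{n+1}).\]
Let $B_n\sbs\wt M$ be the image of $e_n$. It meets $L$ in a copy of the trivial tangle $\tau(r_n)$, and the number of arcs tends to infinity. The map $e_{n+1}$ agrees on $C(r_{n+1})$ with the bonding map. So it carries the nested tangles $e_n(B(r_n))\sbs B(r_{n+1})$ onto $B_n\sbs B_{n+1}$. Hence $B_n\prec B_{n+1}$.

A compact subset of $\wt M$ lies in some $C(r)\sbs p^{-1}(C_n)$. By \eqref{spread}, passing to the next stage increases $r$ by at most $m_n+1$. Meanwhile $r_{n+1}-r_n\geq m_n+2$. So for large $j$ the set lies in $C(r_j)\sbs p^{-1}(C_j)$, and therefore in $B_j$. Apply Lemma \ref{exhaust}.
\end{proof}

\section{$\pi_1(M-\ga)$ is not finitely generated}

\begin{thm}\label{example}
There are a connected, orientable, irreducible open 3--manifold $M$ and a knot $\ga\sbs M$ satisfying (1)--(3) of Question \ref{q}, with the following properties. The end reduction $V$ of $M$ at $\ga$ is homeomorphic to the interior of a genus two handlebody, and $\pi_1(V-\ga)$ is finitely generated. The group $\pi_1(M-\ga)$ is not finitely generated.
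\end{thm}

\begin{proof}
Take $M$ and $\ga$ from Section 7. Theorem \ref{lines} gives (2), and shows that $M$ is irreducible. Condition (1) holds because $\pi_1(M)=\Gamma$ is free of rank two. The knot $\ga$ represents a commutator of free generators. So it is null-homologous and homotopically non-trivial. A proper free factor of $\Gamma$ is generated by a primitive element, and contains no non-trivial element of the commutator subgroup. This proves (3).

It follows that $\bd H$ is incompressible in $H-\ga$, since a compressing disk would place $\ga$ in a cyclic free factor. The manifold $H-\inte J$ is irreducible, and $\bd J$ is incompressible in it. By (D), $G_H=\pi_1(H-\ga)$ is indecomposable. We base it on $\bd J$, so that it contains the peripheral subgroup $P$.

We have $\pi_1(C-\ga)=G_H*\langle t\rangle$, and $f_m$ induces the identity on $G_H$. The image of $t$ follows the tubes, goes around $\rho$, and returns. The tubes leave $H$ exactly once, making one circuit of $T$. Thus, with $\epsilon=\pm1$,
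\[(f_m)_*(t)=u\,t^{\epsilon}\mu\,t^{-\epsilon}u^{-1},\qquad u,\mu\in G_H,\]
where the conjugacy class of $\mu$ is represented by the core of $\rho$. This core is homotopic in $H-\ga$ to the boundary of the disk $x=10$, which is essential in $\bd H$. So $\mu$ has infinite order.

By the normal form theorem for free products, $(f_m)_*$ is an isomorphism onto $G_H*\langle t^{\epsilon}\mu t^{-\epsilon}\rangle$. This subgroup does not contain $t$, since its elements have exponent sum zero in $t$. Therefore $\pi_1(M-\ga)$ is the union of the strictly increasing sequence of subgroups
\[\pi_1(C_n-\ga)=G_H*\langle t_n\rangle,\]
and it is not finitely generated.

A finitely generated indecomposable subgroup $G_0\geq P$ lies in some $G_H*\langle t_n\rangle$. By (E), $G_0\cap G_H$ is a non-trivial free factor of $G_0$, so $G_0\leq G_H$. Since $G_H$ is itself such a subgroup, Theorem \ref{formula} gives
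\[\pi_1(V-\ga)=G_H,\qquad\pi_1(V)=\Gamma.\]
In particular $\pi_1(V-\ga)$ is finitely generated.

Finally write $V=\bigcup V_n$ as in the definition of an end reduction. The groups $\pi_1(V_n-\ga)$ inject into $G_H$ and exhaust it, so they equal $G_H$ for large $n$. For such $n$, let $Z$ be a component of $V_{n+1}-\inte V_n$. It is irreducible because $V_n$ and $V_{n+1}$ are regular. By van Kampen's theorem and the incompressibility of $\bd V_n$, it meets $V_n$ in a single surface, which carries $\pi_1(Z)$ isomorphically. So $Z$ is a product by (D). Hence $V$ is homeomorphic to $\inte V_n$. The compact manifold $V_n$ is orientable and irreducible, with free fundamental group of rank two, so it is a genus two handlebody \cite[Theorem 5.2]{He}.
\end{proof}

By (B), this $M$ is not almost compact. So in Theorem \ref{converse} a single end reduction does not suffice, even one which is $\pi_1$--surjective and is taken at a knot covered by standard lines.

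\end{document}
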